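\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Ro}{R_{\rm out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Nonradial Instability of Tolman--Oppenheimer--Volkoff Fireholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that confinement does not stabilize Tolman--Oppenheimer--Volkoff fireholes. These static fluids surround a naked singularity of negative mass $-\mu$, and they are known to be radially stable when enclosed within roughly their firehole radius. We study their polar perturbations, coupling fluid and metric in full and requiring the metric perturbation to be bounded at the singularity. In each multipole $\ell\ge2$ the kinetic energy has exactly one negative direction, located on a sphere in the negative-mass core. As a result, every sufficiently high multipole contains an exponentially growing mode. This holds for open and boxed fireholes, for the unbounded atmosphere, and for any spherical, conservative wall or exterior medium with positive kinetic energy. Up to a redshift factor, the growth rate approaches the vacuum value $(\ell-1)\ell(\ell+1)(\ell+2)/12\mu$. For radiation the relative error is $O(\ell^{-5})$, with a bound independent of how the wall responds. The same proof shows that all singustars, including the radially stable ones, are unstable.
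\end{abstract}

\maketitle

\section{Introduction}

Static fluid spheres in general relativity are solutions of the Tolman--Oppenheimer--Volkoff (TOV) equations~\cite{TOV}. Their linear stability is decided by three families of perturbations. Radial ones obey Chandrasekhar's pulsation equation~\cite{Chandra}, and axial ones reduce to a single wave equation. Polar ones couple sound waves to gravitational waves~\cite{TC,DL}.

The TOV equations also have a singular branch, on which the mass function tends to a negative constant $-\mu$ at the center. Zurek and Page~\cite{ZP} and 't~Hooft~\cite{tHooft} studied it for thermal radiation, and Anastopoulos and Savvidou~\cite{AS} classified it for general matter. Laguna, Guerrero, and Kokkotas~\cite{LGK}, who call the radiation solutions TOV fireholes, determined their radial stability. A firehole is radially stable if it is truncated inside a critical radius. For an open boundary this is about $0.9R$, and for a rigid one about $R$, where the firehole radius $R$ locates the peak of $m/r$. Their argument excludes frequency-dependent boundary conditions. Laguna~\cite{L1} then constructed singustars, polytropic shells around the same singularity, and found radially stable ones that need no wall. These are also stable against axial perturbations, while their polar stability was left open~\cite{L2}.

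The polar problem has been studied in vacuum. Gibbons, Hartnoll, and Ishibashi~\cite{GHI} found that the stability of negative-mass Schwarzschild depends on the boundary condition at the singularity. For the condition that keeps the metric perturbation bounded, Gleiser and Dotti~\cite{GD,DG} found an exact growing mode for each $\ell\ge2$, which Cardoso and Cavagli\`a~\cite{CC} identified as algebraically special. That exact solution is lost when matter or a wall is present, and it has been argued that the vacuum instability has no bearing on singular TOV solutions~\cite{AS2}.

In this work, we prove that the instability survives both the fluid and the confinement. Our principal result, Eq.~\eqref{main} below, is that every confined firehole has, for all large $\ell$, a mode with bounded metric perturbation whose growth rate is asymptotic to
\begin{equation}
\sigma_\ell=e^{\nu+\lambda}\big|_{r=0}\;\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12\mu}.\label{sigma}
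\end{equation}
Thus the radially stable configurations of Refs.~\cite{LGK,L1,L2} are all unstable. The rate $\sigma_\ell$ and the profile of our trial function come from Ref.~\cite{GD}. The new ingredient is an identity showing that the kinetic energy of the coupled system has exactly one negative direction. It turns an approximate mode near the singularity into an exact mode, with no information needed about the spectrum of the surroundings.

Section~\ref{sec:eq} collects the properties of the equilibria that we need. Section~\ref{sec:pert} derives the kinetic energy, proves the instability, and applies it to fireholes and singustars. Section~\ref{sec:con} states the implications and the limits of the result.

\section{TOV Fireholes}\label{sec:eq}

In units with $G=c=1$, the background is
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad f\equiv e^{-2\lambda}=1-\frac{2m}{r},
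\end{equation}
with $m'=4\pi r^2\rho$, $r^2f\nu'=m+4\pi r^3p$, and $p'=-(\rho+p)\nu'$. The fluid is barotropic, with $c_s^2=dp/d\rho$. We define
\begin{equation}
\partial\equiv r\frac{d}{dr},\qquad a\equiv r\nu',\qquad \eps\equiv4\pi r^2(\rho+p),\qquad S\equiv r^2e^{-2\nu}.
\end{equation}
The TOV equations give
\begin{equation}
\begin{gathered}
\partial f=2af-2\eps,\qquad \partial(\nu+\lambda)=\eps/f,\qquad \partial\eps=[2-a(1+c_s^{-2})]\,\eps,\\
f\,\partial a=f(1-a)(1+2a)-1+(1+a)\eps .
\end{gathered}\label{bg}
\end{equation}

A firehole has $p=(\Gamma-1)\rho$ and $m(0)=-\mu<0$. We allow any $1<\Gamma\le2$; Ref.~\cite{LGK} treats radiation, $\Gamma=4/3$. Until Sec.~\ref{sec:app} we normalize $t$ so that $\nu+\lambda\to0$ at $r=0$. Then
\begin{equation}
\eps=\eps_*r^2e^{-2\alpha\nu},\qquad \alpha\equiv\frac{\Gamma}{2(\Gamma-1)}\ge1,
\end{equation}
with $\eps_*$ constant. We also allow an empty core, $\eps_*=0$, in which case the fluid variables below are absent.

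Near the singularity the geometry is close to vacuum. Let
\begin{equation}
f_0=1+\frac{2\mu}{r},\qquad a_0=-\frac{\mu}{rf_0},\qquad \eps_0=\eps_*r^2f_0^{-\alpha}.
\end{equation}
Suppose that $\eps\le2\eps_0$ and $f\ge f_0/2$ on $(0,r)$. Since $\eps_0/r^2$ and $1/f_0$ increase with $r$, integrating the equations for $m$ and $\nu+\lambda$ gives $0\le f_0-f\le4\eps_0/3$ and $0\le\nu+\lambda\le2\eps_0/f_0$. These bounds improve the two assumptions when $\eps_0/f_0$ is small. By continuity, as long as $\eps_0/f_0$ is below a constant depending only on $\Gamma$,
\begin{equation}
\eps,\ \frac{m+\mu}{r},\ f-f_0=O(\eps_0),\qquad \nu+\lambda,\ a-a_0=O(\eps_0/f_0).\label{core}
\end{equation}
By Eq.~\eqref{bg}, the same bounds hold after applying $\partial$ any fixed number of times.

For a multipole $\ell\ge2$, set
\begin{equation}
\Lambda=\tfrac12\ell(\ell+1),\qquad n=\Lambda-1,\qquad D\equiv\Lambda+f(a-1)=n+\frac{3m}{r}+4\pi r^2p .
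\end{equation}
Equation~\eqref{bg} implies
\begin{equation}
\partial D=n-D+(3-a)\eps .\label{dD}
\end{equation}
At a zero of $D$ we have $a<1$, and hence $\partial D>0$. Also, $D\to-\infty$ as $r\to0$, and $D>0$ wherever $m\ge0$. Therefore $D$ has exactly one zero $r_s$, which is simple and lies in the negative-mass core. We assume that the outer boundary satisfies $\Ro>r_s$. This holds for all $\ell\ge2$ if $m(\Ro)\ge0$, and for all large $\ell$ in any case.

\section{Nonradial Stability Analysis}\label{sec:pert}

In the Regge--Wheeler gauge, a polar mode has
\begin{equation}
\delta(ds^2)=-\big[H(e^{2\nu}dt^2+e^{2\lambda}dr^2)+2i\omega B\,dt\,dr+Kr^2d\Omega^2\big]Y_{\ell m}e^{i\omega t}.
\end{equation}
The fluid displacement has components $\xi^r=\xi Y_{\ell m}e^{i\omega t}$ and $\xi^\theta=-r^{-2}V\partial_\theta Y_{\ell m}e^{i\omega t}$, and $\Delta p$ denotes the Lagrangian pressure perturbation. As in Ref.~\cite{LGK}, the perturbations obey the equilibrium equation of state. For $\omega\ne0$ the Einstein--Euler equations are~\cite{TC,DL}
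\begin{subequations}\label{std}
\begin{align}
(e^{\nu-\lambda}B)'&=e^{\nu+\lambda}[H+K-16\pi(\rho+p)V],\label{s1}\\
K'&=H/r+\Lambda B/r^2+(\nu'-1/r)K-8\pi(\rho+p)e^{2\lambda}\xi,\label{s2}\\
-\frac{\Delta p}{c_s^2(\rho+p)}&=\frac{(r^2e^\lambda\xi)'}{r^2e^\lambda}+\frac{2\Lambda V}{r^2}-\frac H2-K,\label{s3}\\
rDH&=-8\pi r^3\Delta p-f(\Lambda a-\omega^2S)B+r[n-\omega^2S-fa(a-1)]K,\label{s4}\\
H'&=K'-2\nu'H-\omega^2e^{-2\nu}B,\label{s5}\\
\Delta p/(\rho+p)&=-\omega^2e^{-2\nu}V-H/2-\nu'\xi,\label{s6}\\
(e^{-2\nu}V)'&=e^{-2\nu}(B-e^{2\lambda}\xi).\label{s7}
\end{align}
\end{subequations}
The last two are the Euler equations of a barotropic fluid.

We introduce
\begin{equation}
b=fB,\quad u=rK-b,\quad s=2\xi-rK,\quad v=\frac Vr,\quad g=r(H+aK),\quad h=-\frac{2r\Delta p}{\rho+p}.
\end{equation}
Here $s/2$ is the change in areal radius of a fluid element. Equations~\eqref{s1}--\eqref{s3} become
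\begin{align}
f\partial u&=[f(a-1)-\eps]u+Db-\eps s+4\eps fv,\label{C}\\
g&=\partial b+\eps b/f+(a-1)(u+b)+4\eps v,\label{G}\\
h&=c_s^2[\partial s+(2-a)s+\Lambda(b/f+4v)].\label{H}
\end{align}
We call a smooth quadruple $U=(u,b,s,v)$ that obeys the constraint~\eqref{C} a \emph{configuration}, and we regard Eqs.~\eqref{G} and \eqref{H} as definitions. Equations~\eqref{s4}--\eqref{s7} then read, in order, $LU=\omega^2U$, where $LU=(\hat u,\hat b,\hat s,\hat v)$ is given by
\begin{subequations}\label{L}
\begin{align}
S\hat u&=\eps h+(n+\Lambda a)u+nb-Dg,\label{L1}\\
S\hat b&=-u+(n+\Lambda a)b-(1+a)\eps s-f[\partial g+(a-2)g],\label{L2}\\
2S\hat v&=\psi\equiv h-as-g,\label{L3}\\
S\hat s&=S(\hat b-\hat u)-f(\partial\psi-\psi).\label{L4}
\end{align}
\end{subequations}
Using Eqs.~\eqref{bg} and \eqref{H}, the last of these can also be written as
\begin{equation}
S\hat s=\Lambda[g-(1+a)u-4afv]+[f(1-2a-a^2)-1]s-f\partial h+(f+fa/c_s^2-\eps)h .\label{L4b}
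\end{equation}

The operator $L$ preserves the constraint. To see this, leave $g$ arbitrary in Eq.~\eqref{L} and use Eqs.~\eqref{bg}, \eqref{dD}, \eqref{C}, and \eqref{H}. The terms in $\partial g$, $\partial h$, $h$, and $s$ cancel, leaving
\begin{equation}
S\big\{f\partial\hat u-[f(a-1)-\eps]\hat u-D\hat b+\eps\hat s-4\eps f\hat v\big\}
=nf\big[\partial b+\eps b/f+(a-1)(u+b)+4\eps v-g\big].\label{bianchi}
\end{equation}
Thus $LU$ is a configuration precisely when Eq.~\eqref{G} holds.

For $\omega\neq0$, Eqs.~\eqref{L1} and \eqref{L3} determine $b$ and $v$ algebraically. Equations~\eqref{C}, \eqref{H}, \eqref{L2}, and \eqref{L4b} are then four first-order equations for $(u,g,s,h)$, and Eq.~\eqref{G} follows from Eq.~\eqref{bianchi}. No division by $D$ occurs, so all solutions are smooth at $r_s$. The same remarks apply to $(L-\omega^2)U=U_0$ for any configuration $U_0$.

\subsection{Kinetic energy of polar perturbations}

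For two configurations, define
\begin{equation}
\tau(U,\tilde U)=e^{3\lambda-\nu}\big[\eps s\tilde s+8\Lambda\eps fv\tilde v+\Lambda(b\tilde u+u\tilde b)\big],\qquad
J(U,\tilde U)=\frac{e^{\nu+\lambda}}{r}\big(\eps h\tilde s+\Lambda g\tilde u\big).
\end{equation}
We evaluate $\tau(LU,\tilde U)$ with Eqs.~\eqref{L1}--\eqref{L3} and \eqref{L4b}, and we eliminate $\partial\tilde u$ and $\partial\tilde s$ from $J'$ with Eqs.~\eqref{C} and \eqref{H}. This gives
\begin{align}
\tau(LU,\tilde U)+J'=\frac{e^{3\lambda+\nu}}{r^2}\Big\{&\frac{\eps f}{c_s^2}h\tilde h+\eps[f(1-2a-a^2)-1]s\tilde s
-\Lambda\eps(1+a)(u\tilde s+s\tilde u)\nonumber\\
&-4\Lambda\eps af(v\tilde s+s\tilde v)+\Lambda\big[nb\tilde b+(n+\Lambda a)(b\tilde u+u\tilde b)-u\tilde u\big]\Big\}.\label{pot}
\end{align}
The right side is symmetric, so
\begin{equation}
\tau(LU,\tilde U)-\tau(U,L\tilde U)=-\mathcal W',\qquad \mathcal W\equiv J(U,\tilde U)-J(\tilde U,U).\label{green}
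\end{equation}
Hence $\tau$ is the kinetic energy density, and the right side of Eq.~\eqref{pot} is the potential energy density. Formally setting $\Lambda=0$ recovers Chandrasekhar's radial quadratic forms. On solutions with the same $\omega^2\neq0$, the Wronskian $\mathcal W$ is constant and nondegenerate.

Now let $z=u/D$, which in vacuum is the Zerilli--Moncrief function~\cite{Moncrief}. Equations~\eqref{C} and \eqref{dD} give
\begin{equation}
e^{\nu-\lambda}\big(re^{\lambda-\nu}Dz^2\big)'=\frac{2ub}{f}-\Big(n+\frac{\Lambda\eps}{f}+2\eps\Big)z^2-\frac{2\eps sz}{f}+8\eps vz .
\end{equation}
Eliminating $ub$ from $\tau$, we obtain the basic identity
\begin{equation}
\tau(U,U)=e^{\lambda-\nu}\Big[n\Lambda z^2+\frac{\eps}{f}(s+\Lambda z)^2+2\Lambda\eps(2v-z)^2\Big]+\big(\Lambda re^{\lambda-\nu}Dz^2\big)'.\label{sos}
\end{equation}

Let $\mathcal D$ be the space of complex configurations with compact support in $(0,\Ro)$, with the product $\langle U,\tilde U\rangle=\int\tau(U,\tilde U^*)\,dr$. If $u(r_s)=0$, then $z$ is smooth and Eq.~\eqref{sos} gives $\langle U,U\rangle\ge0$. This is one linear condition, so there is at most one negative direction.

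There is also at least one. Let $\chi\ge0$ be a smooth bump function that equals one near $r_s$ and is monotone on each side of $r_s$. Then
\begin{equation}
U_-:\qquad s=v=0,\qquad u=\frac{e^{-\lambda}\chi}{r},\qquad b=\frac{fe^{-\lambda}\chi'}{D}
\end{equation}
is a configuration. Since $\chi'$ and $D$ have opposite signs,
\begin{equation}
\langle U_-,U_-\rangle=\Lambda\int\frac{e^{-\nu-\lambda}(\chi^2)'}{rD}\,dr<0 .
\end{equation}
\emph{The kinetic energy therefore has exactly one negative direction in each multipole $\ell\ge2$.} The support of $U_-$ can be any small neighborhood of $r_s$, away from both the singularity and the wall.

Away from $r_s$, the functions $u,s,v$ can be chosen freely, with $b$ fixed by Eq.~\eqref{C}. Equation~\eqref{sos} then shows that the product is nondegenerate, so it is positive definite on the orthogonal complement of $U_-$. Completing that complement gives a Pontryagin space $\mathcal K$ with one negative square. Such spaces are known to arise for Schr\"odinger operators with inverse-square poles~\cite{GN}.

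\subsection{Regularity at the singularity}

We call a configuration \emph{regular} if, as $r\to0$, the metric functions $H$ and $K$ are bounded, and $u,b,r^2s,r^2v$ are bounded for both $U$ and $LU$. In vacuum this selects the modes of Ref.~\cite{GD}. As $r\to0$ we have
\begin{equation}
f\simeq\frac{2\mu}{r},\qquad a\simeq-\frac12,\qquad D\simeq-\frac{3\mu}{r},\qquad S\simeq\frac{r^3}{2\mu},\qquad \eps=O(r^{\alpha+2}),
\end{equation}
where the first four have relative errors $O(r)$.

For regular $U$, the square bracket in Eq.~\eqref{sos}, with its weight, is $O(r^{\alpha-1})$ and hence integrable. The quantity under the derivative vanishes at $r=0$. The same holds for $LU$, so both belong to $\mathcal K$. Moreover, $h-as=O(r)$ by Eq.~\eqref{L3}, and Eq.~\eqref{L1} gives
\begin{equation}
\kappa\equiv\Lambda u-6\mu g/r=O(r).
\end{equation}
These two estimates imply that $\mathcal W\to0$ at $r=0$ for any two regular configurations.

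To count regular solutions at fixed $\omega\ne0$, we use $Y=(u,\kappa,\psi/r,r^2s)$. Up to terms $O(r)|Y|$, the equations are
\begin{equation}
\partial u=-\frac{3\kappa}{4n},\qquad\partial\kappa=0,\qquad\partial\Big(\frac\psi r\Big)=0,\qquad
\partial(r^2s)=-\alpha r^2s-\frac{4\Lambda\mu}{\omega^2}\frac\psi r,\label{frob}
\end{equation}
and $rK=\kappa/2n$. Write the full system as $\partial Y=(M_0+M_1)Y$, with $M_0$ constant and $M_1=O(r)$. The kernel of $M_0$ is two dimensional, and $\|(r/r')^{M_0}\|\le{\rm const}\,[1+\ln(r/r')]$ for $r'<r$. For each $Y_0\in\ker M_0$, iteration of
\begin{equation}
Y(r)=Y_0+\int_0^r(r/r')^{M_0}M_1Y\,\frac{dr'}{r'}
\end{equation}
converges for small $r$ to a solution $Y=Y_0+O(r)$, which is regular.

These solutions span a plane on which $\mathcal W$ vanishes. Since $\mathcal W$ is nondegenerate in four dimensions, any solution that has zero Wronskian with this plane lies in it. (For an empty core, the plane is a line in two dimensions.) Regular solutions have finite energy and, by Eq.~\eqref{s6}, a bounded Eulerian perturbation $\delta p/p$. Their coordinate displacement may diverge at $r=0$, where the density vanishes.

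\subsection{Confinement and the mode of nonpositive energy}\label{sec:conf}

A spherical wall, and whatever lies outside it, may have degrees of freedom of its own. We assume that the total energy is conserved and that these degrees of freedom have positive kinetic energy, so that they form a Hilbert space $\mathcal H$. Precisely, a \emph{confinement} is, for each multipole, a self-adjoint operator $\mathcal L$ on $\mathcal K\oplus\mathcal H$ such that $\mathcal LU=LU$ for every regular $U$ that vanishes near $\Ro$.

The space $\mathcal H$ may be trivial, and nothing is assumed about its potential energy. Eliminating $\mathcal H$ produces frequency-dependent boundary conditions. Absorbing walls are included by placing the absorbing medium in $\mathcal H$.

Ordinary boundary conditions fit this definition. For regular configurations that reach the wall, the product in $\mathcal K$ is $\int\tau\,dr$ minus the wall term from Eq.~\eqref{sos}. Equations~\eqref{green} and \eqref{L1} then give, for real configurations,
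\begin{equation}
\langle U,L\tilde U\rangle-\langle LU,\tilde U\rangle
=\frac{e^{\nu+\lambda}}{r}\Big[\eps(h\tilde P-P\tilde h)+n\Lambda(b\tilde z-z\tilde b)\Big]_{r=\Ro},\qquad P\equiv s+\Lambda z.\label{wall}
\end{equation}
The open condition is $h=0$, and the nonradial form of the boxed condition is $P=0$. Either one, combined with any real linear relation between $z$ and $b$, makes $L$ real and symmetric.

A real, symmetric, densely defined operator of this kind has a self-adjoint extension. Indeed, let $\mathcal J$ be the reflection along $U_-$. Then $\mathcal JL$ is real and symmetric for the Hilbert product $\langle\mathcal J\cdot,\cdot\rangle$, and von Neumann's theorem applies.

We now use Pontryagin's theorem~\cite{Pontryagin}: a self-adjoint operator on a Pontryagin space with $k$ negative squares has a $k$-dimensional invariant subspace, contained in its domain, on which the product is nonpositive. Here $k=1$, so for every confinement there is a vector $\Psi\neq0$ with
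\begin{equation}
\mathcal L\Psi=\omega^2\Psi,\qquad\langle\Psi,\Psi\rangle\le0 .\label{pont}
\end{equation}
Its component in $\mathcal K$ is nonzero, because the product on $\mathcal H$ is positive.

If $\omega\ne0$, this component is a smooth solution. Take $U_0\in\mathcal D$ with $\int\tau(U,U_0)\,dr=0$ for all solutions $U$ of $LU=\omega^2U$. Integrate $(L-\omega^2)\tilde U=U_0$ outward from zero data. By Eq.~\eqref{green}, $\mathcal W(U,\tilde U)=0$ beyond the support of $U_0$ for all such $U$, so $\tilde U$ vanishes there. Hence $\tilde U\in\mathcal D$, and
\begin{equation}
\langle\Psi,U_0^*\rangle=\big\langle\Psi,[(L-\omega^2)\tilde U]^*\big\rangle=0 .\label{weak}
\end{equation}
A linear functional that vanishes on the common kernel of finitely many others is a combination of them. Thus there is a smooth solution $U$ with $\langle\Psi,U_0^*\rangle=\int\tau(U,U_0)\,dr$ for all $U_0\in\mathcal D$.

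This solution is regular. Let $\tilde U$ be any regular solution with the same $\omega^2$, cut off inside $r<r_s$. The second equality in Eq.~\eqref{weak} still holds, and by Eq.~\eqref{green} it says that $\mathcal W(U,\tilde U)=0$ near $r=0$. So $U$ lies in the regular plane. The same argument at $\Ro$ shows that $U$ obeys the open or boxed conditions when these are imposed.

It remains to locate $\omega^2$. Let $E$ be any vector in the domain of $\mathcal L$ with $\langle E,E\rangle=-1$, and let $Z=(\mathcal L+\sigma^2)E$ with $\sigma$ real. The complement $E^\perp$ is a Hilbert space. By Eq.~\eqref{pont} we can therefore normalize $\Psi=E+\Psi_\perp$, with $\langle\Psi_\perp,\Psi_\perp\rangle\le1$. Similarly, $Z=-\langle Z,E\rangle E+Z_\perp$. Self-adjointness gives $(\omega^2+\sigma^2)\langle\Psi,E\rangle=\langle\Psi,Z\rangle$, and the Cauchy--Schwarz inequality in $E^\perp$ yields
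\begin{equation}
|\omega^2+\sigma^2|\le|\langle Z,E\rangle|+\big(\langle Z,Z\rangle+|\langle Z,E\rangle|^2\big)^{1/2}.\label{disk}
\end{equation}
If $E$ vanishes near the wall, the right side does not depend on the confinement.

\subsection{Growth rate}

Let $\sigma=\sigma_\ell=n\Lambda/3\mu$, and define
\begin{equation}
r_\ell=\frac{3\mu}{\Lambda},\qquad x=\frac{r}{r_\ell},\qquad\delta=\frac{\eps_0(r_\ell)}{n},\qquad
X=\min\Big\{\frac{\Ro}{r_\ell},\ \delta^{-1/(2\alpha+8)}\Big\}.
\end{equation}
The number $\delta$ measures the strength of the fluid at $r_\ell$. Below, $C$ and $c$ are positive constants that depend only on $\Gamma$. We assume that $\delta$ and $1/X$ are smaller than such a constant, and we work on $x\le X$. We write $F=O_*(G)$ if $|\partial^jF|\le C(1+x)^C|G|$ for $j\le3$.

Since $n<\Lambda\le3n/2$, the function $f_0=1+2\Lambda/3x$ obeys
\begin{equation}
\frac{2n}{3x}\le f_0\le\frac{n(1+x)}{x},\qquad\eps_0\le Cn\delta x^{\alpha+2},\qquad\frac{\eps_0}{f_0}\le C\delta x^{\alpha+3}.
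\end{equation}
By the choice of $X$, both $\eps_0/n$ and $(1+x)\eps_0/f_0$ are at most $C\delta^{1/2}$. Thus Eq.~\eqref{core} applies, and
\begin{equation}
\eps_0=O_*(n\delta x^3),\qquad\frac{\eps_0}{f_0}=O_*(\delta x^4),\qquad D=n-\frac\Lambda x+O(\eps_0),\qquad\frac1S=\sigma^2O_*\Big(\frac1{nx^3}\Big).\label{orders}
\end{equation}
In particular $D-\eps\ge n/2$ for $x\ge4$, so $r_s<\Ro$.

Our trial function is
\begin{equation}
s=0,\qquad v=-\frac{b}{4f},\qquad b=-(1+x)u,\qquad\partial\ln u=-\frac{\Lambda+x(D-\eps)}{f},\qquad u(0)=1.\label{trial}
\end{equation}
It satisfies Eq.~\eqref{C} exactly and has $h=0$. Since $-\partial\ln u=x[n+O(\eps_0)]/f$ lies between $cx^2/(1+x)$ and $Cx^2$, we have $u\le Ce^{-cx}$, and $u\ge c$ for $x\le1$. Equation~\eqref{G} gives
\begin{equation}
g=\frac uf\Big[\frac\Lambda3+nx(1+x)+O_*(x\eps_0)\Big],\label{gtrial}
\end{equation}
so that $g=O_*(x)u$ and $\partial g-g=O_*(x^2)u$.

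In vacuum, $a_0f_0=-\Lambda/3x$ and $\sigma^2S=n^2x^2/f_0$. Equation~\eqref{L1} then gives
\begin{equation}
\frac{f_0S}{u}(\hat u+\sigma^2u)=-\frac{\Lambda^2}{3x}-nxf_0-\Big(n-\frac\Lambda x\Big)\Big[\frac\Lambda3+nx(1+x)\Big]+n^2x^2=0,
\end{equation}
and the constraint forces $\hat b+\sigma^2b=0$ as well. This is the Gleiser--Dotti mode.

With the fluid present, Eqs.~\eqref{core}, \eqref{orders}, and \eqref{gtrial} show that each term of $S(\hat u+\sigma^2u)$ and $S(\hat b+\sigma^2b)$, divided by $u$, changes by $O_*(n\delta x^4)$. Equations~\eqref{L3} and \eqref{L4} reduce to $\hat v=-g/2S$ and $\hat s=\hat b-\hat u+(f/S)(\partial g-g)$. The components of the residual $Z$ are therefore
\begin{equation}
Z_u,\ Z_b=\sigma^2O_*(\delta x)\,u,\qquad Z_v=\sigma^2O_*\Big(\frac1{nx^2}\Big)u,\qquad Z_s=\sigma^2O_*\Big(\frac1{x^2}\Big)u .\label{res}
\end{equation}
These bounds, together with $rK=-xu$, also show that the trial function is regular.

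We cut it off with a fixed smooth function $\chi$ of $x/X$, equal to one for $x\le X/2$ and to zero for $x\ge3X/4$. To preserve the constraint, we set
\begin{equation}
u\to\chi u,\qquad b\to\chi b+\frac{fu\,\partial\chi}{D-\eps},
\end{equation}
keeping $s=0$ and $v=-b/4f$. Call the result $E$. It lies in the domain of every confinement. In the cutoff region, the $u$, $b$, and $s$ components of $E$ and of $Z/\sigma^2$ are $O_*(1)u$, and their $v$ components are $O_*(1/n)u$.

The weight $e^{3\lambda-\nu}$ in $\tau$ is comparable to $f_0^{-2}$, which lies between $cx^2/[n(1+x)]^2$ and $Cx^2/n^2$. For $x\le X/2$,
\begin{equation}
\tau(E,E)=-2\Lambda e^{3\lambda-\nu}(1+x)u^2\Big[1-\frac{(1+x)\eps}{4f}\Big]<0 .
\end{equation}
The interval $x\le1$ contributes at least $cr_\ell/n$ to $-\langle E,E\rangle$, while the cutoff region contributes at most $Ce^{-cX}r_\ell/n$ in magnitude. Hence $-\langle E,E\rangle\ge cr_\ell/n$.

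For $x\le X/2$, Eq.~\eqref{res} bounds the three terms in $\tau(Z,Z)$ by
\begin{equation}
\eps Z_s^2=\sigma^4O_*\Big(\frac{n\delta}{x}\Big)u^2,\qquad\Lambda\eps fZ_v^2=\sigma^4O_*\Big(\frac{n\delta}{x^2}\Big)u^2,\qquad\Lambda Z_bZ_u=\sigma^4O_*(n\delta^2x^2)u^2 .
\end{equation}
The terms in $\tau(Z,E)$ are $\sigma^2O_*(n\delta x)u^2$. With the weight $x^2/n^2$, all of these are integrable at $x=0$, and $u^2$ controls the powers of $1+x$. Adding the cutoff region, we find
\begin{equation}
\frac{|\langle Z,Z\rangle|}{|\langle E,E\rangle|}\le C\sigma^4(\delta+e^{-cX}),\qquad
\frac{|\langle Z,E\rangle|}{|\langle E,E\rangle|}\le C\sigma^2(\delta+e^{-cX}).
\end{equation}

We insert these bounds in Eq.~\eqref{disk} and use $\exp[-c\,\delta^{-1/(2\alpha+8)}]\le C\delta^{1/2}$. This proves our main result.

\emph{There are constants $C,c>0$, depending only on $\Gamma$, with the following property. For every firehole and every $\ell\ge2$ for which the right side of Eq.~\eqref{main} is less than one, every confinement has a smooth, regular polar mode with}
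\begin{equation}
\left|\frac{\omega^2}{\sigma_\ell^2}+1\right|\le C\Big[\delta^{1/2}+e^{-c\,\Ro/r_\ell}\Big].\label{main}
\end{equation}
\emph{This mode has ${\rm Re}\,\omega^2<0$ and grows exponentially, at the rate ${\rm Re}\sqrt{-\omega^2}$.}

Taking $C$ large ensures the smallness of $\delta$ and $1/X$ assumed above. For a fixed background, $\delta=O(\ell^{-2\alpha-6})$ and $r_\ell=O(\ell^{-2})$, so the condition holds for all large $\ell$. Equation~\eqref{main} is unchanged by a rescaling of $t$, which restores the prefactor in Eq.~\eqref{sigma}.

\subsection{Confined fireholes, the unbounded atmosphere, and singustars}\label{sec:app}

For radiation we adopt the normalization of Ref.~\cite{LGK}: $4\pi\rho e^{4\nu}=1$, with $e^{2\nu}\simeq A/r$ at the center. The shape of the firehole is set by $\beta=(\mu^4/5A^2)^{1/5}$. Here $\eps_0\le4r^4/3A^2$, and hence
\begin{equation}
\delta\le810\Big(\frac\beta\Lambda\Big)^5,\qquad
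\sigma_\ell=\sqrt{\frac{A}{2\mu}}\;\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12\mu}.
\end{equation}
There is thus an absolute constant $C_1$ such that every multipole with
\begin{equation}
\ell(\ell+1)\ge C_1\max\{\beta,\ \mu/\Ro\}\label{thr}
\end{equation}
is unstable. If $\beta$ and $\mu/\Ro$ are small, this is every $\ell\ge2$. For a wall near the critical radii of Ref.~\cite{LGK}, which are of order $\mu/\beta$ at large $\beta$, it is every $\ell$ above a constant times $\sqrt\beta$. For a fixed firehole the growth rate is $\sigma_\ell[1+O(\ell^{-5})]=\sigma_\ell+O(\ell^{-1})$.

For the unbounded atmosphere, choose any $\Ro>r_s$ and let $\mathcal H$ describe the region beyond it. There $D>0$, so the squares in Eq.~\eqref{sos} define a Hilbert norm. The operator $L$ is real and symmetric on regular configurations that vanish at large $r$, and each of its self-adjoint extensions is a confinement. Since $\Ro$ is arbitrary, Eq.~\eqref{main} holds without the exponential term.

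A singustar has an empty core $r<R_{\rm in}$, a polytropic shell, and a Schwarzschild exterior of mass $M$ beyond a radius $R_{\rm s}$~\cite{L1}. We take $\Ro=R_{\rm in}$, so that $\delta=0$, and place the shell and the exterior in $\mathcal H$. Equations~\eqref{dD}, \eqref{green}, and \eqref{sos} hold for any barotropic fluid, so the norm on $\mathcal H$ is positive once $r_s<R_{\rm in}$. At the two free surfaces, $\Delta p=0$ and $z$ and $b$ are continuous. The boundary terms~\eqref{wall} then cancel, and $L$ is real and symmetric. For each self-adjoint extension, Eq.~\eqref{main} gives a mode with growth rate
\begin{equation}
\left(\frac{1-2M/R_{\rm s}}{1+2\mu/R_{\rm in}}\right)^{1/2}\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12\mu}\Big[1+O\big(e^{-c\,\ell^2R_{\rm in}/\mu}\big)\Big]
\end{equation}
for all large $\ell$. Every singustar is therefore unstable.

\section{Conclusions}\label{sec:con}

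We have studied polar perturbations of singular TOV solutions. Their kinetic energy is a sum of squares everywhere except on the sphere where $n+3m/r+4\pi r^2p=0$, and that sphere supplies one negative direction per multipole. Positive-energy surroundings cannot remove this direction. For high multipoles it produces a growing mode near $r\sim\mu/\ell^2$, where the fluid is too dilute to change the growth rate at leading order.

Reference~\cite{LGK} showed that fireholes are unstable unless they are confined within approximately their firehole radius. Equation~\eqref{main} removes the exception. It holds at every wall radius, for every $1<\Gamma\le2$, and for dynamical as well as fixed boundaries. It also answers the question of the polar stability of singustars~\cite{L2} in the negative. Because the growth rates increase as $\ell^4$, no estimate can bound a linear perturbation at a later time by finitely many angular derivatives of its initial data. Spherically symmetric evolutions cannot detect this instability.

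The result is linear and assumes a bounded metric perturbation at the singularity. We have not treated the other conditions considered in Ref.~\cite{GHI}, which allow a logarithmically divergent master field, nor have we evaluated the constants in Eqs.~\eqref{main} and \eqref{thr}. Below the threshold~\eqref{thr}, Eq.~\eqref{pont} still provides an eigenvector of nonpositive kinetic energy whenever $r_s<\Ro$, but we have not shown that it grows. Whether it does may depend on the wall.

\end{document}
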